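\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Aug}{\textsc{Augment}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\title{A Golden-Ratio Approximation for\\ $(1,\eps)$-Restricted Assignment Makespan Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(1,\eps)$-restricted assignment problem, each job has size $1$ or $\eps$ and comes with a set of machines that may process it, and the makespan is to be minimized. Chakrabarty, Khanna, and Li showed that a ratio below $2$ is attainable in polynomial time. The best published ratio is $7/4+\eta$ for any fixed $\eta>0$. The value of the optimum can be estimated within $5/3$, by an argument that does not yield a schedule in polynomial time.

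We give a deterministic polynomial time $5/3$-approximation for all $\eps$. We also pass $5/3$ when $\eps$ is small: for any fixed $\eta>0$ we obtain the ratio $\varphi+\eps/\sqrt5+\eta$, where $\varphi=1.618\ldots$ is the golden ratio. The algorithm is a recursive local search. It prepares several rounds of exchanges in advance, together with prices which certify that these exchanges never tie up too much capacity.
\end{abstract}

\section{Introduction}

An instance of the \emph{restricted assignment} problem has a set $M$ of $m$ machines and a set $J$ of jobs. Job $j$ has a size $p_j$ and must be placed on a machine from a nonempty set $M_j\subseteq M$. The objective is the makespan, that is, the largest total size placed on one machine. Lenstra, Shmoys, and Tardos~\cite{LST} gave a $2$-approximation, even for unrelated machines, and proved that ratios below $3/2$ are NP-hard.

We study the \emph{$(1,\eps)$-restricted assignment} problem, where every job is heavy ($p_j=1$) or light ($p_j=\eps<1$). Up to scaling, this covers all instances with two job sizes. The hardness of $3/2$ already holds for $\eps=1/2$~\cite{EKS}. Chakrabarty, Khanna, and Li~\cite{CKL} obtained the first polynomial time ratio of the form $2-\delta^*$, with a small constant $\delta^*>0$ that does not depend on $\eps$. Annamalai~\cite{Ann} lowered the ratio to about $1.895$. Bamas, Lindermayr, Megow, Rohwedder, and Schl\"oter~\cite{BLMRS} reached $7/4+\eta$ for any fixed $\eta>0$, which is the best published bound that we know of (see also~\cite{Xef}).

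Better factors are known if one only asks for the optimal \emph{value}. Svensson~\cite{Sve} bounded the integrality gap of the configuration LP by $5/3+\eps$, and Jansen, Land, and Maack~\cite{JLM} improved this to $5/3$. We match the latter factor with a polynomial time algorithm that outputs a schedule, and we go below it for small $\eps$. Let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}[Main Result]\label{thm:main}
The $(1,\eps)$-restricted assignment problem, with $\eps$ given as part of the input, has deterministic polynomial time approximation algorithms with
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item ratio $5/3$, and
\item ratio $\varphi+\eps/\sqrt5+\eta$, for every fixed $\eta>0$.
\end{enumerate}
\end{theorem}

Part (a) shows that the constant of~\cite{CKL} can be taken to be $\delta^*=1/3$. Part (b) is below $5/3$ whenever $\eps\le 1/10$ and $\eta$ is small, and it gives a ratio below $1.62$ as $\eps\to0$. We do not reach the lower bound of $3/2$, and we leave open whether that ratio can be attained. The exponent of our running time is a very large constant.

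\subsection{Our Techniques}

The only difficulty is to choose the machines that receive heavy jobs. The possible choices are the bases of a matroid. In an optimal schedule, each chosen machine keeps $k\approx1/\eps$ of its slots free of light jobs, and the feasible ways of freeing slots form a polymatroid. We look for a basis whose machines can free $r<k$ slots each. This gives the ratio $2-r/k$. The formulation is due to Bamas et al.~\cite{BLMRS}, who achieve $r\approx k/4$.

Local search algorithms for such problems descend from Haxell's alternating trees~\cite{Hax}. They keep a partial solution and a set of \emph{candidates} that would like to enter it. A candidate is \emph{blocked} if it can free fewer than $r$ slots. The search tries to replace the machines that cause the blocking, and meanwhile it protects all slots held by these machines or by the candidates. Let $t=k-r+1$. A counting argument shows that the search can continue as long as fewer than $t$ slots are protected per blocking machine. A blocking machine holds $r$ slots and a blocked candidate holds at most $r-1$. With one candidate per blocking machine, the argument therefore ends at $r\approx k/3$, which corresponds to the ratio $5/3$.

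We use fewer candidates. Suppose that the candidates could jointly free $k$ slots each if the blocking machines were gone. Then every blocked candidate loses at least $t$ slots to the blocking machines, so there are at most $r/t$ candidates per blocking machine. The requirement becomes
\[
 r+(r-1)\frac rt<t,\qquad\text{equivalently}\qquad rk<t^2 .
\]
This holds up to $r\approx k/\varphi^2$, and $2-1/\varphi^2=\varphi$.

The obstacle is that the candidates which enlarge the solution may have barely $r$ slots to begin with. We pay for them by preparing candidates for their blocking machines, then for the machines that block those, and so on. We call the resulting structure a \emph{plan}. It carries prices which prove that the average of $r/t$ is essentially maintained, in whatever order the machines are later replaced. The main work is to find a plan. We derive a large plan from an optimal solution by a bounded number of price updates, and then we show that all but a constant number of its changes can be undone. Plans can therefore be grown by exhaustive search.

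\subsection{Relevant Related Work}

Asadpour, Feige, and Saberi~\cite{AFS} brought Haxell's method to restricted max-min allocation, and Svensson~\cite{Sve} adapted it to scheduling. We take two ideas from this line of work: geometrically growing layers, due to Pol\'a\v{c}ek and Svensson~\cite{PS}, and making progress in batches of proportional size, due to Annamalai, Kalaitzis, and Svensson~\cite{AKS}. The matroid viewpoint was introduced by Davies, Rothvoss, and Zhang~\cite{DRZ} and extended to polymatroids in~\cite{BLMRS}, which is the work closest to ours. Like Chan, Tang, and Wu~\cite{CTW}, we compare against an integral optimum. In particular, our proof does not bound an integrality gap.

For $(1,\eps)$-restricted max-min allocation, the counting argument above gives the integrality gap bound $3$ of~\cite{CTW}. Haxell and Szab\'o~\cite{HS} went below $3$ for most $\eps$ by topological methods, which do not come with an efficient algorithm; see also Boehmer and Huang~\cite{BH}. For restricted assignment with arbitrary sizes, Jansen and Rohwedder~\cite{JR} gave a quasi-polynomial time $(11/6+\eta)$-approximation. For two sizes, Huang and Ott~\cite{HO} obtained the ratio $3/2$ when every heavy job has at most two eligible machines.

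\section{Matroid Formulation}\label{sec:form}

For $u\in\R^M_{\ge0}$ and $S\subseteq M$, we write $u(S)=\sum_{i\in S}u_i$ and $|u|=u(M)$. The vector $u|_S$ agrees with $u$ on $S$ and is zero elsewhere. The indicator vectors of a set $S$ and of a machine $a$ are $\chi_S$ and $\chi_a$. An \emph{integer polymatroid} is a set
\[
 P=\{u\in\R^M_{\ge0}: u(S)\le f(S)\text{ for all }S\subseteq M\},
\]
where $f$ is nonnegative, integer-valued and submodular, with $f(\emptyset)=0$. Matroids are given by rank oracles, and polymatroids by oracles for $f$. After this section, our only task will be to prove the following theorem.

\begin{theorem}\label{thm:core}
Fix $\zeta\in(0,1)$. Let $\cM$ be a matroid and $P$ an integer polymatroid, both on $M$. Let $k$ and $r$ be positive integers with
\[
 k/3\le r\le k\qquad\text{and}\qquad rk\le(1-\zeta)(k-r+1)^2 .
\]
If $\cM$ has a basis $B^*$ with $k\chi_{B^*}\in P$, then a basis $B$ with $r\chi_B\in P$ can be found deterministically in time $(mk)^{O_\zeta(1)}$, up to a polynomial factor for arithmetic with the values of $f$.
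\end{theorem}

We first explain how it yields the scheduling result.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $J_{\mathsf H}$ and $J_{\mathsf L}$ be the sets of heavy and light jobs. The optimum $\OPT$ is one of polynomially many numbers $a+b\eps$. We try all of them, abort runs that fail or exceed the time bound, and keep the best schedule. So we may assume that $\OPT$ is known.

Jobs of a single size can be scheduled optimally by maximum flow, so assume that $J_{\mathsf H}\ne\emptyset$ and hence $\OPT\ge1$. If $\eps|J_{\mathsf L}|\le1/2$, we schedule the heavy jobs optimally and the light jobs arbitrarily. If $\OPT\ge2$, we use the algorithm of~\cite{LST}, whose makespan is at most $\OPT+\max_jp_j$. The ratio is at most $3/2$ in both cases. In the remaining case, put
\[
 K=\lfloor\OPT/\eps\rfloor,\qquad k=K-\lfloor(\OPT-1)/\eps\rfloor .
\]
Then $1\le k\le K<4|J_{\mathsf L}|$ and $k\eps\le\OPT$.

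Let $\cM$ be the transversal matroid in which a set of machines is independent if its members can receive distinct heavy jobs. Let $P$ be defined by
\[
 f(S)=K|S|-|\{j\in J_{\mathsf L}:M_j\subseteq S\}| .
\]
This function is submodular, and it is nonnegative because an optimal schedule has at most $K$ light jobs per machine. By Hall's theorem, an integer vector $u\ge0$ lies in $P$ exactly when the light jobs can be assigned with at most $K-u_i$ of them on each machine $i$.

As $\OPT<2$, an optimal schedule puts the heavy jobs on distinct machines. These form a basis $B^*$, and $k\chi_{B^*}\in P$. Conversely, from a basis $B$ with $r\chi_B\in P$, two matching computations give a schedule of makespan at most
\begin{equation}\label{eq:makespan}
 \max\{K\eps,\;1+(K-r)\eps\}\le\OPT+(k-r)\eps .
\end{equation}
If $k=1$, we obtain $r=1$ by matroid intersection, since the sets $B$ with $\chi_B\in P$ form a matroid. Now let $k\ge2$.

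For (a), take $r=\lceil k/3\rceil$. If $r=1$, then $rk/(k-r+1)^2=1/k\le1/2$. If $r\ge2$, we use that this fraction decreases in $k$ and that $k\ge3r-2$. It is therefore at most
\[
 \frac{r(3r-2)}{(2r-1)^2}=1-\Big(\frac{r-1}{2r-1}\Big)^2\le\frac89 .
\]
So Theorem~\ref{thm:core} applies with $\zeta=1/9$, and \eqref{eq:makespan} is at most $\frac53\OPT$.

For (b), let $t^*$ be the positive root of $t^2=k(k+1-t)$. Then
\[
 t^*=\frac{\sqrt{5k^2+4k}-k}{2}\le\frac k\varphi+\frac1{\sqrt5}.
\]
Take $r=k+1-\lceil(1+\eta/2)t^*\rceil$. If $r<k/3$, the choice in (a) is even better, and we use it instead. Otherwise
$rk\le (t^*)^2\le(1+\eta/2)^{-2}(k-r+1)^2$, and Theorem~\ref{thm:core} applies. Since $k-r<(1+\eta/2)t^*$, the ratio given by \eqref{eq:makespan} is at most
\[
 1+(1+\eta/2)\Big(\frac1\varphi+\frac\eps{\sqrt5}\Big)\le\varphi+\frac\eps{\sqrt5}+\eta .\qedhere
\]
\end{proof}

\section{Admissible Pairs and Plans}\label{sec:plans}

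From now on we work in the setting of Theorem~\ref{thm:core}. Let $N$ be the rank of $\cM$, and let $\rk$ and $\spn$ denote rank and span in $\cM$. With $t=k-r+1$, the hypotheses give
\[
 rk\le(1-\zeta)t^2,\qquad r\le t\le k\le 2t,\qquad k\le3r .
\]

For nonnegative vectors $u$ and $x$, define
\[
 \rho(u)=\max\{|u'|:u'\in P,\ u'\le u\},\qquad \rho(u\mid x)=\rho(x+u)-\rho(x).
\]
These values can be computed in polynomial time. We say that \emph{$u$ fits over $x$} if $\rho(u\mid x)=|u|$. Thus $u$ fits over $0$ if and only if $u\in P$. We use the following standard facts, which are derived in Appendix~\ref{app:tools}.
\begin{enumerate}[label=(A\arabic*),itemsep=1pt]
\item\label{A1} The value $\rho(u\mid x)$ lies in $[0,|u|]$. It is nondecreasing in $u$ and nonincreasing in $x$, and it is an integer if $u$ and $x$ are integral.
\item\label{A2} We have $\rho(u+u'\mid x)=\rho(u\mid x)+\rho(u'\mid x+u)$. Hence $u+u'$ fits over $x$ if and only if $u$ fits over $x$ and $u'$ fits over $x+u$. Fitting is preserved when $u$ or $x$ is decreased.
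\item\label{A3} If $u$ fits over $x$ and $u\le u'$, then some $u''$ with $u\le u''\le u'$ fits over $x$ and has $|u''|=\rho(u'\mid x)$.
\end{enumerate}

Our subproblems consist of a partial solution $R$ and a vector $x$ of protected slots.

\begin{definition}
Let $x\ge0$ be an integer vector, let $R$ be an independent set of $\cM$, and put $n=N-|R|$. The pair $(x,R)$ is {\bf admissible}, with {\bf deficiency} $n$, if $n\ge1$, the vector $r\chi_R$ fits over $x$, and $\rho(x)\le(1-\zeta/4)\,tn$.
\end{definition}

The following constants depend only on $\zeta$:
\[
 q=3+\Big\lceil\frac8\zeta\Big\rceil,\quad
 H=\Big\lceil\frac{16q}\zeta\Big\rceil,\quad
 \delta=\frac{\zeta}{8(5+6H^2)},\quad
 s=(1+6H^2)^{2H},\quad
 \gamma=\frac\delta s,\quad
 \mu=\frac\gamma{2H}.
\]
We also put $\theta=r/H$ and $e(z)=\max\{0,z-r+1\}$.

\begin{definition}
A {\bf plan} for an admissible pair $(x,R)$ gives each $b\in R$ a {\bf price} $\pi_b\in\{0,\dots,H\}$, and each $a\in M$ a {\bf record} $(v_a,z_a^0,\dots,z_a^H)$. A record is either all zero, or it has a {\bf value} $v_a\in\{1,\dots,H\}$ and {\bf claims} $z_a^0\ge\dots\ge z_a^H$ from $\{0\}\cup\{r,\dots,k\}$. The machines with nonzero records form the set $A$ of {\bf candidates}, which may intersect $R$. Write
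\[
 A_{\ge c}=\{a\in A:v_a\ge c\},\qquad R_{<c}=\{b\in R:\pi_b<c\}.
\]
We require the following.
\begin{enumerate}[label=\textup{(B\arabic*)},itemsep=1pt]
\item\label{B1} For $c=0,\dots,H$, the vector $z^c+(r-\theta)\chi_{R_{<c}}$ fits over $x$.
\item\label{B2} For each $a\in A$, we have $q\,e(z_a^0)+\sum_{c=1}^He(z_a^c)\ge(q-2)t+rv_a$.
\item\label{B3} For $c=1,\dots,H$, we have $\rk(A_{\ge c}\cup R_{<c})\ge|R|$.
\end{enumerate}
The {\bf gain} of the plan is $\rk(R\cup A)-|R|$.
\end{definition}

These properties describe a charging scheme. By \ref{B1}, candidate $a$ can free $z_a^c$ slots once the machines of price at least $c$ have left and the others have given up $\theta$ slots each. While $a$ is blocked, at least $e(z_a^c)$ of these slots are still taken, and $a$ charges the machines that hold them. By \ref{B2}, these charges pay a fixed amount $(q-2)t$ for $a$ itself, plus an amount proportional to its value. By \ref{B3}, the values in turn pay for the prices.

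The prices and records are the \emph{fields} of a plan. We write $\Gamma\preceq\Gamma'$ if every price, value and claim of $\Gamma$ is at most the corresponding number in $\Gamma'$. When several plans are in use, we write $z^c(\Gamma)$, $R_{<c}(\Gamma)$, and so on.

\subsection{Roadmap of the Proof}

The first ingredient, proved in \S\ref{sec:large} and \S\ref{sec:sparse}, is that plans of proportional gain can be found efficiently.

\begin{theorem}\label{thm:plan}
Given an admissible pair of deficiency $n$, a plan of gain at least $\gamma n$ can be computed in time $(mk)^{O_\zeta(1)}$.
\end{theorem}

In \S\ref{sec:exec} we execute such a plan, with the help of recursive calls on pairs of larger deficiency.

\begin{theorem}\label{thm:aug}
Given an admissible pair $(x,R)$ of deficiency $n$, one can compute in time $(mk)^{O_\zeta(1)}$ an independent set $U$ such that $r\chi_U$ fits over $x$, $R\subseteq\spn(U)$, and $|U|\ge|R|+\mu n$.
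\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:core}]
Start with $R=\emptyset$. While $R$ is not a basis, the pair $(0,R)$ is admissible, and we replace $R$ by the strictly larger set from Theorem~\ref{thm:aug}. This happens at most $N$ times.
\end{proof}

\section{Deriving a Large Plan from the Optimum}\label{sec:large}

Fix an admissible pair $(x,R)$ of deficiency $n$. In this section we show that the gain of a plan with few candidates can be increased by a bounded number of updates, each of which may change many fields. The construction uses $B^*$, and it is needed only for the analysis.

\begin{lemma}\label{lem:chain}
Let $\Gamma_0$ be a plan whose candidate set $A$ has $|A|\le\delta n$. There are plans $\Gamma_0\preceq\Gamma_1\preceq\dots\preceq\Gamma_{2H-1}$, a set $F\subseteq R$, and nonnegative vectors $y^1,\dots,y^H$ with the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)},itemsep=1pt]
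\item\label{C1} The plans $\Gamma_{j-1}$ and $\Gamma_j$ have the same prices if $j$ is odd, and the same records if $j$ is even. All the plans have the same prices on $F$.
\item\label{C2} For $c=1,\dots,H$, we have $y^c_b\ge r-\theta$ for $b\in R_{<c}(\Gamma_0)$, and $y^c_b\ge r-\theta/2$ for $b\in R\setminus F$. For every $j$, the vector $z^c(\Gamma_j)+y^c|_{R_{<c}(\Gamma_j)}$ fits over $x$.
\item\label{C3} Some candidate of $\Gamma_{2H-1}$ lies outside $\spn(R\cup A)$.
\end{enumerate}
\end{lemma}

\subsection{Freezing the Machines That Are Already in Use}

In this subsection, prices and claims refer to $\Gamma_0$. For each $c\ge1$, apply \ref{A3} to the vector in \ref{B1} and the larger vector $z^c+r\chi_R$. Since $r\chi_R$ fits over $x$, we obtain a vector $y^c$ such that $z^c+y^c$ fits over $x$ and
\[
 (r-\theta)\chi_{R_{<c}}\le y^c\le r\chi_R,\qquad |z^c|+|y^c|\ge r|R| .
\]
Thus $\sum_{b\in R}(r-y^c_b)\le k|A|$. So at most $2k|A|/\theta\le6H|A|$ machines $b\in R$ have $y_b^c<r-\theta/2$.

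Let $F$ consist of these machines, for all $c$, together with the machines of positive price. By \ref{B3} with $c=1$, at most $|A|$ machines have positive price. Hence $|F|\le(1+6H^2)|A|$. Put
\[
 n_0=n-|F|-2|A|\ge n-(3+6H^2)|A|>0 .
\]
Admissibility, $k\le2t$, and $(5+6H^2)|A|\le\zeta n/8$ together give
\begin{equation}\label{eq:slack}
 \rho(x)+k|A|\le(1-\zeta/8)\,tn_0 .
\end{equation}

\subsection{Updating Records and Prices}

Let $O=B^*\setminus A$, so that $|O|\ge|R|+n-|A|$. Fix linear orders on $O$ and on $R\setminus F$. We define two maps.

The first map tells how many slots the machines of $O$ can free while a set $Z\subseteq R$ stays in place. For $a\in O$, let
\[
 w_a(Z)=\rho\big(k\chi_a\ \big|\ x+k\chi_A+r\chi_Z+k\chi_{\{a'\in O:\,a'<a\}}\big),
\]
and let $w_a(Z)=0$ for $a\notin O$. This is an integer in $[0,k]$, and it does not increase when $Z$ grows. Write $u=x+k\chi_A+r\chi_Z$. By \ref{A3}, $w_a(Z)\chi_a$ fits over the vector on the right of the bar. Hence, by \ref{A2}, $w(Z)$ fits over $u$. Moreover, $|w(Z)|=\rho(k\chi_O\mid u)\ge k|O|-\rho(u)$, because $k\chi_O\in P$. With \eqref{eq:slack}, this gives
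\begin{equation}\label{eq:loss}
 \sum_{a\in O}\big(k-w_a(Z)\big)\le(1-\zeta/8)\,tn_0+r|Z| .
\end{equation}

The second map tells which machines of $R$ must stay when a set $G\subseteq O$ enters. Let
\[
 Z(G)=F\cup\big\{b\in R\setminus F:\ b\notin\spn\big(G\cup\{b'\in R\setminus F:b'<b\}\big)\big\}.
\]
This set does not grow when $G$ grows, and $Z(\emptyset)=R$. The sets $G$ and $Z(G)\setminus F$ are disjoint, and their union is a basis of $G\cup(R\setminus F)$. If $G\subseteq\spn(R\cup A)$, this basis has at most $|R|+|A|$ elements. Therefore
\begin{equation}\label{eq:stay}
 |O\setminus G|\ge n_0+|Z(G)|\qquad\text{whenever }G\subseteq\spn(R\cup A).
\end{equation}

We now define records on $O$ and prices on $R\setminus F$ in rounds $0,\dots,H$. In round $0$, all records are zero. Given the records of round $i$, let $G_i^c$ be the set of machines of $O$ with value at least $c$, and put
\[
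 Z_i^0=\emptyset,\qquad Z_i^c=Z(G_i^c)\quad(1\le c\le H).
\]
Then $Z_i^0\subseteq Z_i^1\subseteq\dots\subseteq Z_i^H$.
\begin{itemize}[itemsep=1pt]
\item The \emph{price of $b\in R\setminus F$ in round $i$} is the largest $c$ with $b\notin Z_i^c$. So the price is less than $c$ exactly when $b\in Z_i^c$.
\item For $i<H$, the \emph{record of $a\in O$ in round $i+1$} is obtained as follows. Set $z_a^c=w_a(Z_i^c)$ if $c\le i$ and $w_a(Z_i^c)\ge r$, and set $z_a^c=0$ otherwise. Let $v_a$ be the largest number in $\{1,\dots,i+1\}$ for which these claims satisfy the inequality in \ref{B2}. If there is no such number, the record is zero.
\end{itemize}
Both maps are monotone. By induction, claims, values and prices therefore never decrease from one round to the next.

For $0\le i<H$, let $\Gamma_{2i}$ use the records and prices of round $i$. Let $\Gamma_{2i+1}$ use the records of round $i+1$ and the prices of round $i$. Records outside $O$ and prices on $F$ are copied from the given plan. For $i=0$, the first definition gives back $\Gamma_0$.

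\begin{claim}
Each $\Gamma_j$ is a plan, and \ref{C1} and \ref{C2} hold.
\end{claim}

\begin{proof}
Properties \ref{B2} and \ref{C1}, and the lower bounds on $y^c$, hold by construction.

Consider $\Gamma_{2i+1}$ and a level $c$. We have $R_{<c}(\Gamma_{2i+1})\subseteq Z_i^c\cap R_{<c}(\Gamma_0)$. Let $u=z^c(\Gamma_0)+y^c|_{R_{<c}(\Gamma_{2i+1})}$, where the second term is omitted for $c=0$. Then $u$ fits over $x$, and $u\le k\chi_A+r\chi_{Z_i^c}$. The claims of level $c$ on $O$ are bounded by $w(Z_i^c)$, so they fit over $x+u$. By \ref{A2}, their sum with $u$ fits over $x$. This proves \ref{C2} and \ref{B1} for $\Gamma_{2i+1}$. Both follow for $\Gamma_{2i}$, which has the same prices and no larger claims.

For \ref{B3}, note that $A_{\ge c}(\Gamma_{2i})\cup R_{<c}(\Gamma_{2i})$ contains $G_i^c\cup(Z_i^c\setminus F)$, which spans $R\setminus F$. It also contains $A_{\ge c}(\Gamma_0)$ and $F\cap R_{<c}(\Gamma_0)$. So it spans $A_{\ge c}(\Gamma_0)\cup R_{<c}(\Gamma_0)$, and its rank is at least $|R|$. Passing to $\Gamma_{2i+1}$ only enlarges this set.
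\end{proof}

\subsection{Reaching a New Candidate}

It remains to prove \ref{C3}. Suppose that it fails. Then every set $G_i^c$ lies in $\spn(R\cup A)$, so \eqref{eq:stay} applies to all of them. Define
\[
 D_i=\sum_{c=1}^i|Z_i^c|,
\]
so that $D_0=0$ and $D_H\ge0$. Fix $i<H$, and let $v_a$ denote the value of $a\in O$ in round $i+1$. Summing \eqref{eq:stay} for $G_{i+1}^1,\dots,G_{i+1}^{i+1}$ gives
\begin{equation}\label{eq:values}
 \sum_{a\in O}(i+1-v_a)\ge D_{i+1}+(i+1)n_0 .
\end{equation}
The inequality for $G_{i+1}^1$ alone shows that at least $n_0$ machines of $O$ have $v_a=0$.

Define the \emph{loss} of $a\in O$ as
\[
 L_a=q\big(k-w_a(Z_i^0)\big)+\sum_{c=1}^i\big(k-w_a(Z_i^c)\big)\ge0 .
\]
For $c\le i$, the claims computed for round $i+1$ satisfy $e(z_a^c)\ge t-(k-w_a(Z_i^c))$. So the left side of \ref{B2} is at least $(q+i)t-L_a$. If $v_a\le i$, then the value $v_a+1$ was rejected, and hence
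\[
 L_a>(i+2)t-r(v_a+1)=r(i+1-v_a)+(i+2)(t-r).
\]
We sum over $O$, using \eqref{eq:values} and $t\ge r$, and obtain
\[
 \sum_{a\in O}L_a\ge rD_{i+1}+(i+1)rn_0+(i+2)(t-r)n_0\ge rD_{i+1}+(i+1)tn_0 .
\]
On the other hand, \eqref{eq:loss} gives
\[
 \sum_{a\in O}L_a\le(q+i)(1-\zeta/8)\,tn_0+rD_i .
\]
Together, these bounds imply $r(D_{i+1}-D_i)\le tn_0\,(q-1-\zeta i/8)$. Summing over $i=0,\dots,H-1$ yields
\[
 rD_H\le tn_0H\Big(q-1-\frac{\zeta(H-1)}{16}\Big)<0,
\]
because $H\ge16q/\zeta$. This contradiction proves Lemma~\ref{lem:chain}.\qed

\section{Reducing the Number of Changed Fields}\label{sec:sparse}

We now prove Theorem~\ref{thm:plan}. The idea is to walk backwards along the chain of Lemma~\ref{lem:chain}, and to keep only those changes that are needed to support one new candidate.

\begin{lemma}\label{lem:sparse}
Let $\Gamma_0$ be a plan with at most $\delta n$ candidates. Then there is a plan of larger gain that differs from $\Gamma_0$ in at most $s$ fields.
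\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain}, and let $a^*$ be a candidate as in \ref{C3}. For $j=2H-1,\dots,0$, we construct a plan $\Gamma$ and a set $\Delta$ of fields such that
\begin{itemize}[itemsep=0pt]
\item $\Gamma_j\preceq\Gamma\preceq\Gamma_{2H-1}$, and $\Gamma$ agrees with $\Gamma_j$ outside $\Delta$;
\item $a^*$ is a candidate of $\Gamma$, and its record belongs to $\Delta$;
\item $|\Delta|\le(1+6H^2)^{2H-1-j}$.
\end{itemize}
For $j=0$, this proves the lemma. For $j=2H-1$, take $\Gamma=\Gamma_j$, and let $\Delta$ consist of the record of $a^*$. Given $\Gamma$ and $\Delta$ for some $j\ge1$, we now construct them for $j-1$.

\medskip\noindent\emph{Case 1: $j$ is odd.}
Here $\Gamma_{j-1}$ and $\Gamma_j$ have the same prices. Reset every record outside $\Delta$ to its state in $\Gamma_{j-1}$. This preserves \ref{B1} and \ref{B2}.

Fix $c\ge1$. After the reset, the set in \ref{B3} contains $A_{\ge c}(\Gamma_{j-1})$ and all but at most $|\Delta|$ elements of $R_{<c}(\Gamma_{j-1})$. Its rank is therefore at least $|R|-|\Delta|$. Before the reset, its rank was at least $|R|$. So we can return to rank at least $|R|$ by restoring at most $|\Delta|$ records from $\Gamma$.

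We do this for every $c$, and add the restored records to $\Delta$. This adds at most $H|\Delta|$ fields. Each record now comes from $\Gamma$ or from $\Gamma_{j-1}$, so \ref{B2} holds. No claim exceeds its counterpart in $\Gamma$, so \ref{B1} holds as well.

\medskip\noindent\emph{Case 2: $j$ is even.}
Here $\Gamma_{j-1}$ and $\Gamma_j$ have the same records. Fix $c\ge1$, and write $Q=R_{<c}(\Gamma_{j-1})$. Then $R_{<c}(\Gamma)\subseteq Q\subseteq R_{<c}(\Gamma_0)$. Consider the vectors
\[
 u=z^c(\Gamma)+(r-\theta)\chi_{R_{<c}(\Gamma)},\qquad
 u^-=z^c(\Gamma_{j-1})+y^c|_Q,\qquad
 u'=z^c(\Gamma)+y^c|_Q .
\]
By \ref{B1} and \ref{C2}, both $u$ and $u^-$ fit over $x$, and both are at most $u'$. Furthermore, $|u'|-|u^-|\le k|\Delta|$. By \ref{A3}, there is a vector $\bar y$ such that $z^c(\Gamma)+\bar y$ fits over $x$ and
\[
 (r-\theta)\chi_{R_{<c}(\Gamma)}\le\bar y\le y^c|_Q,\qquad \sum_{b\in Q}(y^c_b-\bar y_b)\le k|\Delta| .
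\]

Call $b\in Q$ \emph{short at level $c$} if $\bar y_b<r-\theta$. Such a machine has price at least $c$ in $\Gamma$, and price less than $c$ in $\Gamma_{j-1}$. Thus $b\notin F$ by \ref{C1}, and so $y^c_b-\bar y_b>\theta/2$ by \ref{C2}. It follows that at most $2k|\Delta|/\theta\le6H|\Delta|$ machines are short at level $c$.

Add to $\Delta$ the prices of all machines that are short at some level. This adds at most $6H^2|\Delta|$ fields. Then reset every price outside the enlarged set $\Delta$ to its state in $\Gamma_{j-1}$. Lowering prices preserves \ref{B2} and \ref{B3}, and it does not affect \ref{B1} for $c=0$. For $c\ge1$, each machine whose new price is less than $c$ belongs to $Q$ and is not short at level $c$. So the vector in \ref{B1} is at most $z^c(\Gamma)+\bar y$, and it fits over $x$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:plan}]
The all-zero plan satisfies \ref{B1}--\ref{B3}. Starting from it, and while the gain is below $\gamma n$, we try all ways of changing at most $s$ fields and move to any plan of larger gain. There are $(mk)^{O_\zeta(1)}$ possibilities, and each can be tested in polynomial time.

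Each step adds at most $s$ candidates and raises the gain by at least one. So while the gain is below $\gamma n$, there are at most $s\gamma n=\delta n$ candidates, and Lemma~\ref{lem:sparse} guarantees that the search succeeds. There are at most $n$ steps.
\end{proof}

\section{Executing a Plan}\label{sec:exec}

In this section we prove Theorem~\ref{thm:aug}.

\subsection{The Algorithm}

The procedure $\Aug(x,R)$ first computes a plan of gain at least $\gamma n$. It then maintains four sets:
\begin{itemize}[itemsep=0pt]
\item $S\subseteq R$, the old machines that are still in use, initially $R$;
\item $I\subseteq A$, the candidates that are still waiting, initially $A$;
\item $E\subseteq A\setminus I$, the candidates that have entered and are still in use, initially empty;
\item $T$, the machines supplied by recursive calls, initially empty.
\end{itemize}
We write $U=S\cup E\cup T$. The sets $S_{<c}$ and $S_{\ge c}$ are defined by price, and $I_{\ge c}$ is defined by value.

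The sets $A^c=\{a\in A:z_a^c\ge r\}$ are nested. Fix an order on $A$ in which each of them is an initial segment. We form a \emph{list} that contains first $S$, then $I\cup E$ in the order just fixed, and then $T$. A machine that occurs in several of these three parts has a separate entry in each. An entry $a$ of $I$ stands for the vector $k\chi_a$, and any other entry $a$ stands for $r\chi_a$. The \emph{margin} of an entry with vector $u$ is $\rho(u\mid x+u')$, where $u'$ is the sum of the vectors of all earlier entries. Margins are integers.

To \emph{prune}, we scan $T$, then $E$, and then $S$ in order of nondecreasing price. We delete each entry whose machine is spanned by the machines scanned before it. After pruning, the sets $S$, $E$ and $T$ are disjoint, and $U$ is independent.

The procedure repeats the following three steps.
\begin{enumerate}[itemsep=1pt]
\item While some entry of $I$ has margin at least $r$, move it to $E$ and prune.
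\item If $|U|\ge|R|+\mu n$, return $U$.
\item Let $x'=x+r\chi_S+r\chi_E+k\chi_I$. Replace $T$ by $\Aug(x',T)$ and prune.
\end{enumerate}

We analyze it by induction on decreasing deficiency. So assume that the conclusion of Theorem~\ref{thm:aug}, apart from the time bound, holds for all admissible pairs of deficiency greater than $n$. As long as the recursive calls are made on such pairs, two invariants hold.
\begin{enumerate}[label=(D\arabic*),itemsep=1pt]
\item\label{D1} The set $T$ is independent, and every entry of $S$, $E$ and $T$ has margin $r$.
\item\label{D2} The spans of $U$, of $U\cup I$, and of $I_{\ge c}\cup S_{<c}\cup E\cup T$ for each $c\ge1$ never shrink.
\end{enumerate}
Indeed, \ref{D1} holds initially by admissibility. Shrinking or deleting an entry does not lower the margin of any other entry. An entry that moves to $E$ has margin $r$ afterwards, by \ref{A3}. The set returned in Step 3 is independent, its entries have margin $r$, and it spans the old set $T$. Finally, pruning leaves $T$ unchanged, and the scanning order ensures that it preserves the spans in \ref{D2}.

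By \ref{D1}, \ref{D2} and \ref{A2}, a set returned in Step 2 has all the properties required in Theorem~\ref{thm:aug}. It remains to justify the recursive calls and to count them.

\subsection{Bounding the Number of Waiting Candidates}

Consider a moment at which Step 3 begins, and let $d=|U|-|R|$. Then $0\le d<\mu n$, and every entry of $I$ has margin at most $r-1$.

\begin{lemma}\label{lem:few}
We have $|I|\ge\gamma n/2$, $d\le|I|/H$, and $|I|\le(1+\zeta/2)\,\dfrac rt\,|S|$.
\end{lemma}

\begin{proof}
By \ref{D2}, $|U|+|I|\ge\rk(R\cup A)\ge|R|+\gamma n$. Since $d<\gamma n/(2H)$, the first two bounds follow.

Fix $c\in\{0,\dots,H\}$, and let $I^c=I\cap A^c$ and $E^c=E\cap A^c$. The vector $u=r\chi_S+r\chi_{E^c}+k\chi_{I^c}$ is the sum of an initial segment of the list. Adding up the margins of this segment gives
\[
 \rho(u\mid x)\le r|S|+r|E^c|+(r-1)|I^c| .
\]
On the other hand, $u$ is at least $(r-\theta)\chi_{S_{<c}}+r\chi_{E^c}+z^c|_{I^c}$, and this vector fits over $x$ by \ref{B1}. Therefore
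\[
 \rho(u\mid x)\ge(r-\theta)|S_{<c}|+r|E^c|+z^c(I^c).
\]
Comparing the two bounds, we obtain
\[
 \sum_{a\in I}e(z_a^0)\le r|S|,\qquad\text{and}\qquad
 \sum_{a\in I}e(z_a^c)\le r|S_{\ge c}|+\theta|S|\quad\text{for }c\ge1 .
\]
Multiply the first inequality by $q$ and add all the others. By \ref{B2} and $H\theta=r$,
\begin{equation}\label{eq:budget}
 (q-2)t|I|+r\sum_{a\in I}v_a\le(q+1)r|S|+r\sum_{b\in S}\pi_b .
\end{equation}

Next, \ref{B3} and \ref{D2} show that $|I_{\ge c}|+|U|-|S_{\ge c}|\ge|R|$ for $c=1,\dots,H$. In other words, $|S_{\ge c}|\le|I_{\ge c}|+d$. Summing over $c$ gives
\[
 \sum_{b\in S}\pi_b\le\sum_{a\in I}v_a+Hd\le\sum_{a\in I}v_a+|I| .
\]
We substitute this into \eqref{eq:budget} and use $r\le t$, which gives $(q-3)t|I|\le(q+1)r|S|$. The last bound follows, because $(q+1)/(q-3)\le1+\zeta/2$.
\end{proof}

\begin{lemma}\label{lem:rec}
The pair $(x',T)$ in Step 3 is admissible, and its deficiency is at least $(1+\gamma/4)n$.
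\end{lemma}

\begin{proof}
The hypothesis $rk\le(1-\zeta)t^2$ gives
\begin{equation}\label{eq:golden}
 (1+\zeta/2)\frac{rk}t\le(1-\zeta/2)\,t .
\end{equation}
As $t\le k$, Lemma~\ref{lem:few} and \eqref{eq:golden} imply $|I|\le|S|$. Hence $d\le|S|/H\le\zeta|S|/4$. The deficiency of the new pair is therefore
\[
 n'=N-|T|=n+|S|+|E|-d\ge n+|S|/2\ge(1+\gamma/4)n .
\]

By \ref{D1}, $T$ is independent and $r\chi_T$ fits over $x'$. By Lemma~\ref{lem:few}, the identity $t+r-1=k$, and \eqref{eq:golden},
\[
 r|S|+(r-1)|I|\le(1+\zeta/2)\frac{rk}t|S|\le(1-\zeta/2)\,t|S| .
\]
Inequality \eqref{eq:golden} also gives $r\le(1-\zeta/2)t$. Adding up margins, we conclude that
\begin{align*}
 \rho(x')&\le\rho(x)+r|S|+r|E|+(r-1)|I|\\
 &\le(1-\zeta/4)\,t\,(n+|S|+|E|)-\zeta t|S|/4\\
 &\le(1-\zeta/4)\,tn' .\qedhere
\end{align*}
\end{proof}

\subsection{Running Time}

By Lemma~\ref{lem:rec}, the induction hypothesis applies to every recursive call. No deficiency exceeds $N$, so a call with $(1+\gamma/4)n>N$ never reaches Step 3. This is the base of the induction.

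The set $T$ changes only in Step 3, and each such step multiplies $N-|T|$ by at most $1-\mu$. Hence $\Aug(x,R)$ makes finitely many direct calls and terminates. Read in reverse order, the deficiencies of these calls start at a value of at least $(1+\gamma/4)n$, and each is at least $1/(1-\mu)$ times the previous one.

Choose a constant $\beta\ge1$ with $(1+\gamma/4)^{-\beta}\le\mu/2$. We claim that the recursion tree of a call with deficiency $n$ has at most $(N/n)^\beta$ nodes. This is clear if the call has no children. Otherwise $N/n\ge1+\gamma/4$, so $(N/n)^\beta\ge2$. By induction, the number of nodes is at most
\[
 1+\Big(\frac Nn\Big)^{\!\beta}(1+\gamma/4)^{-\beta}\sum_{j\ge0}(1-\mu)^{j\beta}
 \le1+\frac12\Big(\frac Nn\Big)^{\!\beta}\le\Big(\frac Nn\Big)^{\!\beta}.
\]
Each node computes one plan, executes Step 3 at most $N$ times, and moves each candidate at most once. A coordinate of $x$ grows by at most $3k$ per level of recursion, so all numbers have polynomial length. The total time is therefore $(mk)^{O_\zeta(1)}$, which completes the proof of Theorem~\ref{thm:aug}.\qed

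\appendix
\section{Standard Facts about Polymatroids}\label{app:tools}

We use the following theorem of Edmonds; see~\cite[Chapter 44]{Sch}. For every $u\ge0$, all maximal vectors in $\{u'\in P:u'\le u\}$ have the same sum $\rho(u)$, and
\begin{equation}\label{eq:edmonds}
 \rho(u)=\min_{S\subseteq M}\big(f(S)+u(M\setminus S)\big).
\end{equation}
The theorem is usually stated for nondecreasing $f$. Replacing $f(S)$ by $\min_{S'\supseteq S}f(S')$ makes $f$ nondecreasing, keeps it submodular, and changes neither $P$ nor the minimum in \eqref{eq:edmonds}. This minimum can be computed in strongly polynomial time by submodular function minimization~\cite[Chapter 45]{Sch}.

Every part of \ref{A1} is immediate from \eqref{eq:edmonds}, except monotonicity in $x$. To prove that part, let $x\le x'$. Choose sets $S$ and $S'$ that attain the minimum for $x+u$ and for $x'$, respectively. By submodularity of $f$ and a comparison in each coordinate,
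\begin{align*}
 \rho(x'+u)+\rho(x)
 &\le f(S\cup S')+(x'+u)\big(M\setminus(S\cup S')\big)+f(S\cap S')+x\big(M\setminus(S\cap S')\big)\\
 &\le f(S)+(x+u)(M\setminus S)+f(S')+x'(M\setminus S')\\
 &=\rho(x+u)+\rho(x').
\end{align*}
Thus $\rho(u\mid x')\le\rho(u\mid x)$.

The identity in \ref{A2} follows from the definition, and its consequences follow from \ref{A1}.

For \ref{A3}, choose $\bar x\in P$ with $\bar x\le x$ and $|\bar x|=\rho(x)$. Then $\rho(x-\bar x\mid\bar x)=0$, so \ref{A1} gives $\rho(x+u)=\rho(\bar x+u)$ for every $u\ge0$. Consequently, $u$ fits over $x$ if and only if $\bar x+u\in P$. Now extend $\bar x+u$ to a maximal vector $\bar x+u''$ of $P$ below $\bar x+u'$. The vector $u''$ fits over $x$, and $|u''|=\rho(\bar x+u')-|\bar x|=\rho(u'\mid x)$.

\end{document}
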